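\documentclass[11pt]{amsart}

\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\sperp}{{\perp_{\omega}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}

\title[Quantum codes on the TVZ bound]{Quantum algebraic geometry codes attain the Tsfasman-Vl\u adu\c t-Zink bound}
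\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $q$-ary stabilizer code is given by a symplectic self-orthogonal code over an alphabet of $q^2$ letters. The Tsfasman-Vl\u adu\c t-Zink bound for this alphabet corresponds to $R\ge 1-2\delta-2/(q-1)$, whereas the known asymptotic constructions have a last term of order at least $1/\sqrt q$. We show that stabilizer codes attain this bound for $0<\delta\le (q-1-2p)/((p+1)(q-1))$, where $p$ is the characteristic. For even $q$, this covers all rates above $(q+1)/(3(q-1))$. As a consequence, stabilizer codes exceed the asymptotic quantum Gilbert-Varshamov bound over every non-prime field with $q\ge 16$, and general quantum codes exceed it in every local dimension $r\ge16$ except possibly $r=24$. The previous algebraic geometry bound needs $q>300$ for this.
\end{abstract}

\maketitle

\section{Introduction}
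Many applications require a code to meet its dual in a prescribed way, and a basic question is whether this requirement has an asymptotic cost. For linear complementary dual (LCD) codes, which meet their duals trivially, the question goes back to Massey \cite{Mas}. Sendrier \cite{Sen} reached the Gilbert-Varshamov (GV) bound with LCD codes. Jin and Xing \cite{JX18} went beyond it over large fields of characteristic $2$ by rescaling the coordinates of algebraic geometry codes on the Tsfasman-Vl\u adu\c t-Zink (TVZ) bound \cite{TVZ}. Carlet, Mesnager, Tang, Qi and Pellikaan \cite{CMTQP} then settled the LCD case over all fields with more than three elements: every linear code is equivalent to an LCD code. At the opposite extreme, Stichtenoth \cite{St06} showed that Euclidean self-dual codes attain the TVZ bound.

The question has remained open for symplectic self-orthogonality, the condition needed in quantum error correction \cite{CRSS,AK,KKKS}. A pure $q$-ary stabilizer code of rate $R$ and relative distance $\delta$ amounts to an additive code over $q^2$ letters, of rate $(1+R)/2$ and relative distance $\delta$, that contains its symplectic dual. The GV bound for $q^2$ letters survives this constraint and becomes the quantum GV bound. The TVZ bound for $q^2$ letters would become
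\begin{equation}\label{eq:tvz}
R\ge 1-2\delta-\frac{2}{q-1}.
\end{equation}
The known bound is much weaker. Following \cite{ALT,CLX,Mat}, Feng, Ling and Xing \cite{FLX} obtained
\begin{equation}\label{eq:flx}
R\ge 1-2\delta-\frac{2}{A(q)},
\end{equation}
together with a gain of $\log_q(1+q^{-3})$ for non-stabilizer codes. Here $A(q)\le\sqrt q-1$ is Ihara's constant. The bound \eqref{eq:flx} can exceed the quantum GV bound only if $A(q)>2\log_2q$. This forces $q>300$, and the first square that satisfies it is $361$. The loss comes from the use of curves over $\F_q$ instead of $\F_{q^2}$. The usual way to work over $\F_{q^2}$ is through Hermitian self-orthogonal codes, but this condition is very restrictive. The asymptotic Hermitian construction of \cite{JX12} still evaluates only at $\F_q$-rational points, and a Hermitian self-orthogonal generalized Reed-Solomon code has dimension at most $q$ \cite{Ball}.

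In this paper, we prove \eqref{eq:tvz} for stabilizer codes in the range
\begin{equation}\label{eq:dq}
0<\delta\le\delta_q:=\frac{q-1-2p}{(p+1)(q-1)},
\end{equation}
where $p$ is the characteristic of $\F_q$. This range is nonempty for every non-prime $q>4$, and its endpoint tends to $1/3$ along the powers of $2$. In it, the distance to the quantum Singleton bound drops from order $q^{-1/2}$ to order $q^{-1}$, whether or not $q$ is a square. Any further improvement for pure stabilizer codes would give classical additive codes above the TVZ bound. We deduce that stabilizer codes exceed the quantum GV bound for every non-prime $q\ge16$, and that general quantum codes exceed it in every local dimension $r\ge 16$ with $r\ne24$, primes included. We do not obtain \eqref{eq:tvz} for $\delta>\delta_q$. In fact, for non-prime $q\ge16$ we show that $\delta_q$ is the exact limit for the tower that we use.

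The idea is to choose the identification of $\F_{q^2}$ with the symplectic plane $\F_q^2$ to be only $\F_p$-linear. This lets us replace the Hermitian form, which has degree $q+1$, by an alternating form of degree $p+1$. The residue theorem then gives self-orthogonality for divisors of degree up to about $n/(p+1)$, where $n$ is the length. Alternating forms of this shape are classical \cite{DG,GV92}, and the idea of varying the form at the coordinates of a stabilizer code appears in \cite{Rai}. The condition that we need is a case of the Galois self-orthogonality of Fan and Zhang \cite{FZ}, which was studied for algebraic geometry codes in \cite{DZKL}.

Section \ref{sec:2} collects the facts that we use about quantum codes, function fields and the Garcia-Stichtenoth tower. In Section \ref{sec:3}, we first relate symplectic self-orthogonality to Frobenius powers of a linear code, then study these powers for algebraic geometry codes, and finally derive the asymptotic bounds.

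\section{Preliminaries}\label{sec:2}
Throughout, $q=p^s$ with $p$ prime. We write $\tr$ for the trace from $\F_q$ to $\F_p$ and $\Tr$ for the trace from $\F_{q^2}$ to $\F_p$. The Euclidean dual of a linear code $C$ is denoted by $C^\perp$.

\subsection{Symplectic duals and quantum codes}
The $\F_p$-space $\F_q^2$ carries the nondegenerate alternating form
\[\omega\big((a,b),(a',b')\big)=\tr(ab'-a'b).\]
An additive code is an $\F_p$-subspace $S\subseteq(\F_q^2)^n$. The weight of $\bu=(u_1,\dots,u_n)$ is the number of nonzero pairs $u_i$. The symplectic dual of $S$ is
\[S^\sperp=\Big\{\bv\in(\F_q^2)^n:\ \sum_{i=1}^n\omega(v_i,u_i)=0\ \text{ for all }\bu\in S\Big\}.\]
We call $S$ symplectic self-orthogonal if $S\subseteq S^\sperp$, and symplectic LCD if $S\cap S^\sperp=\{\mathbf 0\}$.

Let $C\subseteq\F_{q^2}^n$ be a linear code and let $\theta_1,\dots,\theta_n:\F_{q^2}\to\F_q^2$ be $\F_p$-linear bijections. We say that $C$ is \emph{additively equivalent} to the code $\{(\theta_1(a_1),\dots,\theta_n(a_n)):\ \ba\in C\}$. Such an equivalence preserves weights.

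For an integer $r\ge2$, an $((n,K,d))_r$ quantum code is a subspace of $(\CC^r)^{\otimes n}$ of dimension $K\ge 2$ whose orthogonal projector $\Pi$ satisfies $\Pi E\Pi\in\CC\,\Pi$ for every operator $E$ acting on fewer than $d$ tensor factors. Thus $d$ is a lower bound for the minimum distance. The rate is $(\log_rK)/n$. The following is the stabilizer construction; see \cite{AK} and \cite[Theorem 13]{KKKS}.

\begin{lemma}\label{lem:stab}
Let $S\subseteq(\F_q^2)^n$ be a symplectic self-orthogonal additive code with $|S|=q^{2k}$ and $2k<n$. If every nonzero vector of $S^\sperp$ has weight at least $d$, then there is a pure $((n,q^{n-2k},d))_q$ stabilizer code.
\end{lemma}

Let $\alpha_r^Q(\delta)$ be the supremum of the limiting rates of families of $((n,K,d))_r$ codes with $n\to\infty$ and $\liminf d/n\ge\delta$. Define $\alpha_q^{\rm st}(\delta)$ in the same way for $q$-ary stabilizer codes.

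Let $r\ge q$ and let $V:\CC^q\to\CC^r$ be an isometry. If $E$ acts on a set of tensor factors, then $(V^{\otimes n})^\dagger EV^{\otimes n}$ acts on the same set. Hence $V^{\otimes n}$ maps an $((n,K,d))_q$ code to an $((n,K,d))_r$ code, and
\begin{equation}\label{eq:embed}
\alpha_r^Q(\delta)\ln r\ge\alpha_q^{\rm st}(\delta)\ln q\qquad(r\ge q).
\end{equation}

\subsection{Function fields and algebraic geometry codes}
We follow the notation of \cite{St}. Let $F$ be a function field of genus $g$ with full constant field $\F_{q^2}$. Let $D=P_1+\dots+P_n$ be a sum of distinct rational places, and let $G$ be a divisor whose support is disjoint from that of $D$. The algebraic geometry (AG) code attached to these data is
\[C_L(D,G)=\{(f(P_1),\dots,f(P_n)):\ f\in\mL(G)\},\]
where $\mL(G)$ is the Riemann-Roch space of $G$. Recall that $\dim\mL(G)=\deg G+1-g$ if $\deg G\ge2g-1$. The next lemma is standard \cite[Section 2.2]{St}.

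\begin{lemma}\label{lem:ag}
Put $m=\deg G$.
\begin{itemize}
\item[{\rm (a)}] If $2g-2<m<n$, then $C_L(D,G)$ has dimension $m-g+1$, and its Euclidean dual has minimum distance at least $m-2g+2$.
\item[{\rm (b)}] If $m\ge n+2g-1$, then $C_L(D,G)=\F_{q^2}^n$.
\end{itemize}
\end{lemma}

We also use that the divisor of a nonzero differential has degree $2g-2$, and the residue theorem: the residues of a differential whose poles are all rational add up to zero.

\subsection{A function field tower}\label{subsec:tower}
The tower of Garcia and Stichtenoth consists of the fields $F_t=\F_{q^2}(x_1,\dots,x_t)$ with
\[x_{i+1}^q+x_{i+1}=\frac{x_i^q}{x_i^{q-1}+1},\qquad 1\le i<t.\]
Let $\Sigma$ be the set of $q+1$ rational places of $F_1$ formed by the pole of $x_1$ and the zeros of $x_1^q+x_1$. The following properties are proved in \cite{GS}; see also \cite[Section 7.4]{St}, where the variables are rescaled.

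\begin{lemma}\label{lem:tower}
The extension $F_t/F_1$ is separable of degree $q^{t-1}$, and the full constant field of $F_t$ is $\F_{q^2}$. Moreover:
\begin{itemize}
\item[{\rm (a)}] The $q^2-q$ rational places of $F_1$ outside $\Sigma$ split completely in $F_t$.
\item[{\rm (b)}] Only places in $\Sigma$ ramify, and the pole of $x_1$ is totally ramified. A place $P$ of $F_t$ with ramification index $e_P$ over $F_1$ has different exponent $2(e_P-1)$.
\item[{\rm (c)}] The genus of $F_t$ is $(q^{\lceil t/2\rceil}-1)(q^{\lfloor t/2\rfloor}-1)$.
\end{itemize}
\end{lemma}

When we work in $F_t$, the divisor $D$ is always the sum of the places lying over those in (a). Therefore
\begin{equation}\label{eq:ng}
n=(q-1)q^t,\qquad g\le q^t,\qquad \lim_{t\to\infty}g/q^t=1.
\end{equation}

\subsection{Quantum Gilbert-Varshamov bound}
Let $h(\delta)=-\delta\ln\delta-(1-\delta)\ln(1-\delta)$. For an integer $r\ge2$, put
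\[R_{GV}(r,\delta)=1-\delta\log_r(r^2-1)-\frac{h(\delta)}{\ln r}.\]
The asymptotic quantum GV bound \cite{AK,KKKS} states that $\alpha_q^{\rm st}(\delta)\ge R_{GV}(q,\delta)$ whenever $0<\delta<1/2$ and the right side is positive. We use the same function as the benchmark when $r$ is not a prime power.

\section{Construction}\label{sec:3}
The first subsection gives a sufficient condition and a necessary condition for a linear code to be additively equivalent to a symplectic self-orthogonal code. The second examines both conditions for AG codes. The third contains the main results.

\subsection{A general construction of symplectic self-orthogonal codes}
Fix a generator $\gamma$ of $\F_{q^2}^*$. For $x,y\in\F_{q^2}$, define
\[B(x,y)=\Tr\big(\gamma(x^py-xy^p)\big),\qquad \Phi(x)=\gamma x^p-(\gamma x)^{1/p}.\]
The form $B$ is $\F_p$-bilinear and alternating, and the map $\Phi$ is $\F_p$-linear. Since $\Tr(z^p)=\Tr(z)$, we have
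\begin{equation}\label{eq:BPhi}
B(x,y)=\Tr(\Phi(x)y).
\end{equation}

\begin{lemma}\label{lem:form}
The map $\Phi$ is bijective. There is an $\F_p$-linear bijection $\theta:\F_{q^2}\to\F_q^2$ such that $\omega(\theta(x),\theta(y))=B(x,y)$ for all $x,y$.
\end{lemma}
\begin{proof}
Suppose that $\Phi(x)=0$ with $x\ne0$. Then $\gamma^px^{p^2}=\gamma x$, so $(\gamma x^{p+1})^{p-1}=1$ and $\gamma x^{p+1}\in\F_p^*$. Every element of $\F_p^*$ is a norm $z^{p+1}$ with $z\in\F_{p^2}\subseteq\F_{q^2}$. Hence $\gamma$ is a $(p+1)$th power in $\F_{q^2}$. This is impossible, because $p+1$ divides $q^2-1$ and $\gamma$ is a generator. So $\Phi$ is bijective.

By \eqref{eq:BPhi}, the form $B$ is nondegenerate. Thus $B$ and $\omega$ are both nondegenerate alternating forms on $\F_p$-spaces of dimension $2s$. We obtain $\theta$ by sending a symplectic basis for $B$ to a symplectic basis for $\omega$.
\end{proof}

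We apply $\theta$ and $\Phi$ to vectors coordinate by coordinate.

\begin{lemma}\label{lem:suff}
Let $C$ be an $[n,k]$-linear code over $\F_{q^2}$ such that
\begin{equation}\label{eq:frob}
\sum_{i=1}^na_ib_i^p=0\qquad\text{for all }\ba,\bb\in C.
\end{equation}
Then $\theta(C)$ is symplectic self-orthogonal and $\theta(C)^\sperp=\theta(\Phi^{-1}(C^\perp))$. If $2k<n$ and $C^\perp$ has minimum distance at least $d$, then there is a pure $((n,q^{n-2k},d))_q$ stabilizer code.
\end{lemma}
\begin{proof}
For $\ba,\bb\in C$, both $\sum_ia_ib_i^p$ and $\sum_ia_i^pb_i$ vanish by \eqref{eq:frob}. Hence $\sum_iB(a_i,b_i)=0$, and $\theta(C)$ is symplectic self-orthogonal.

Let $\bx\in\F_{q^2}^n$. By \eqref{eq:BPhi}, the vector $\theta(\bx)$ lies in $\theta(C)^\sperp$ if and only if $\Tr\big(\sum_i\Phi(x_i)b_i\big)=0$ for all $\bb\in C$. As $C$ is closed under multiplication by $\F_{q^2}$, this is equivalent to $\Phi(\bx)\in C^\perp$. By Lemma \ref{lem:form}, both $\theta$ and $\Phi$ preserve weights. The last assertion now follows from Lemma \ref{lem:stab}, since $|\theta(C)|=q^{2k}$.
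\end{proof}

\begin{rmk}
For $q=p$, Lemma \ref{lem:suff} is the Hermitian construction. For every $q>2$, the rescaling argument of \cite{CMTQP} connects $\theta(C)$ with the LCD case. Assume that the first $k$ coordinates form an information set, and take $\lambda\in\F_q\setminus\{0,1\}$ and $0\le j\le k$. In the first $j$ coordinates, compose $\theta$ with $(a,b)\mapsto(\lambda a,b)$. The symplectic form induced on $C$ becomes
\[\sum_{i=1}^j\tr\big((\lambda-1)\det(\theta(a_i),\theta(b_i))\big),\]
whose radical is $\{\ba\in C:\ a_1=\dots=a_j=0\}$. So the resulting code meets its symplectic dual in exactly $q^{2(k-j)}$ vectors. It is self-orthogonal for $j=0$ and LCD for $j=k$.
\end{rmk}

Conversely, a relation of the type \eqref{eq:frob} cannot be avoided.

\begin{lemma}\label{lem:nec}
Suppose that a linear code $C\subseteq\F_{q^2}^n$ is additively equivalent to a symplectic self-orthogonal code. Then there are $\sigma\in\{p,p^2,\dots,q\}$ and a nonzero vector $\bc\in\F_{q^2}^n$ such that
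\begin{equation}\label{eq:nec}
\sum_{i=1}^nc_ia_ib_i^\sigma=0\qquad\text{for all }\ba,\bb\in C.
\end{equation}
\end{lemma}
\begin{proof}
Let $\theta_1,\dots,\theta_n$ give the equivalence, and put $B_i(x,y)=\omega(\theta_i(x),\theta_i(y))$. The functions $x^{p^j}y^{p^k}$, with $j,k$ taken modulo $2s$, form an $\F_{q^2}$-basis of the space of $\F_p$-bilinear maps $\F_{q^2}\times\F_{q^2}\to\F_{q^2}$. Write
\[B_i(x,y)=\sum_{j,k}\beta_{ijk}\,x^{p^j}y^{p^k}.\]
Since $B_i$ is alternating, $\beta_{ijk}=-\beta_{ikj}$. For odd $p$, this gives $\beta_{ijj}=0$. For $p=2$, we have $0=B_i(x,x)=\sum_j\beta_{ijj}x^{2^{j+1}}$ for all $x$, which again gives $\beta_{ijj}=0$.

For $\ba,\bb\in C$ and $\lambda,\mu\in\F_{q^2}$, self-orthogonality yields
\[0=\sum_iB_i(\lambda a_i,\mu b_i)=\sum_{j,k}\lambda^{p^j}\mu^{p^k}\sum_i\beta_{ijk}\,a_i^{p^j}b_i^{p^k}.\]
Therefore each inner sum is zero. The forms $B_i$ are nonzero, so we can choose $j\ne k$ for which $(\beta_{1jk},\dots,\beta_{njk})$ is nonzero. After exchanging $j$ and $k$ if necessary, $k-j\equiv e\pmod{2s}$ with $1\le e\le s$. Applying the inverse of the automorphism $z\mapsto z^{p^j}$ to the corresponding inner sum gives \eqref{eq:nec} with $\sigma=p^e$.
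\end{proof}

\subsection{Frobenius powers of AG codes}
We begin with the usual residue criterion for self-orthogonality; compare \cite{St06,DZKL}.

\begin{lemma}\label{lem:res}
Let $\eta$ be a differential of $F$ with a simple pole of residue $1$ at each $P_i$. If $(p+1)G\le\dv(\eta)+D$, then $C_L(D,G)$ satisfies \eqref{eq:frob}.
\end{lemma}
\begin{proof}
For nonzero $f_1,f_2\in\mL(G)$, we have $\dv(f_1f_2^p\eta)\ge\dv(\eta)-(p+1)G\ge-D$. So $f_1f_2^p\eta$ has no poles outside $D$, and its residue at $P_i$ is $f_1(P_i)f_2(P_i)^p$. The residue theorem gives \eqref{eq:frob}.
\end{proof}

The divisor $\dv(\eta)+D$ has degree $n+2g-2$. To use almost all of this degree, we need a differential whose zeros are concentrated at few places. The tower provides one.

\begin{lemma}\label{lem:div}
There are integers $m_t$ with
\begin{equation}\label{eq:mt}
\lim_{t\to\infty}\frac{m_t}{q^t}=\frac{q+1}{p+1}
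\end{equation}
such that, for every integer $m\le m_t$, the field $F_t$ has a divisor $G$ of degree $m$, with support disjoint from that of $D$, for which $C_L(D,G)$ satisfies \eqref{eq:frob}.
\end{lemma}
\begin{proof}
Write $x=x_1$ and put
\[u=\frac{x^{q^2}-x}{x^q+x}=(x^q+x)^{q-1}-1,\qquad \eta=\frac{du}{u}=-\frac{(x^q+x)^{q-2}}{u}\,dx.\]
By Lemma \ref{lem:tower}(a), the zero divisor of $u$ in $F_t$ is $D$. Hence $\eta$ has a simple pole of residue $1$ at each $P_i$.

As a differential of $F_1$, the form $\eta$ has order $q-2$ at each zero of $x^q+x$. At the pole of $x$, its order is $q(q-1)-q(q-2)-2=q-2$ as well. It has no zeros or poles apart from $\Sigma$ and the zeros of $u$. Let $\Sigma_t$ be the set of places of $F_t$ over $\Sigma$. By Lemma \ref{lem:tower}(b), the order of $\eta$ at $P\in\Sigma_t$ is $(q-2)e_P+2(e_P-1)$. So in $F_t$ we have
\begin{equation}\label{eq:W}
\dv(\eta)+D=\sum_{P\in\Sigma_t}(qe_P-2)P.
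\end{equation}

Put $b_t=\sum_{P\in\Sigma_t}\deg P$. Since $\sum_{P\in\Sigma_t}e_P\deg P=(q+1)q^{t-1}$, taking degrees in \eqref{eq:W} gives
\[n+2g-2=(q+1)q^t-2b_t.\]
By \eqref{eq:ng}, it follows that $b_t=q^t-g+1=o(q^t)$. Now define
\[G_t=\sum_{P\in\Sigma_t}\left\lfloor\frac{qe_P-2}{p+1}\right\rfloor P,\qquad m_t=\deg G_t.\]
Then $(p+1)G_t\le\dv(\eta)+D$ and
\[\frac{n+2g-2}{p+1}-b_t\le m_t\le\frac{n+2g-2}{p+1}.\]
This proves \eqref{eq:mt}. Finally, the pole $P_\infty$ of $x$ in $F_t$ is rational, because it is totally ramified. For $m\le m_t$, the divisor $G=G_t-(m_t-m)P_\infty$ has degree $m$ and satisfies the hypothesis of Lemma \ref{lem:res}.
\end{proof}

The next lemma is needed only to show that Lemma \ref{lem:div} is sharp. Its proof uses Castelnuovo's base-point-free pencil trick twice.

\begin{lemma}\label{lem:span}
Let $x\in F$ be nonconstant, with pole divisor $A$ of degree $a$. Let $\sigma\in\{p,p^2,\dots,q\}$, and suppose that
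\[m=\deg G\ge\max\{4g+2a,\ 2g+qa\}.\]
Then the products $f_1f_2^\sigma$ with $f_1,f_2\in\mL(G)$ span $\mL((\sigma+1)G)$. In particular, if $C_L(D,G)$ satisfies \eqref{eq:nec} with $\bc\ne\mathbf0$, then $(\sigma+1)m\le n+2g-2$.
\end{lemma}
\begin{proof}
Let $U\subseteq\mL((\sigma+1)G)$ be the span of the products. It is already spanned by the products in which $f_1,f_2$ belong to a fixed basis of $\mL(G)$. Bases of Riemann-Roch spaces are preserved by constant field extensions. So, to prove the first assertion, we may assume that the constant field is algebraically closed.

Let $N$ be a divisor and let $v,w\in\mL(N)$ be nonzero. Assume that the effective divisors $Z_v=\dv(v)+N$ and $Z_w=\dv(w)+N$ have disjoint supports. We claim that
\begin{equation}\label{eq:pencil}
v\mL(M)+w\mL(M)=\mL(M+N)\qquad\text{if }\deg M-\deg N\ge2g-1.
\end{equation}
Indeed, the two summands are $\mL(M+N-Z_v)$ and $\mL(M+N-Z_w)$, and their intersection is $\mL(M+N-Z_v-Z_w)$. By the Riemann-Roch theorem, their sum has dimension
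\[2(\deg M+1-g)-(\deg M-\deg N+1-g)=\dim\mL(M+N).\]

Put $j=\lfloor(m-2g)/a\rfloor$ and $M=G+\sigma jA$. Since $m-\sigma a\ge2g$, repeated use of \eqref{eq:pencil} with $(v,w,N)=(1,x^\sigma,\sigma A)$ gives
\begin{equation}\label{eq:first}
\sum_{k=0}^jx^{\sigma k}\mL(G)=\mL(M).
\end{equation}
The divisor $H=G-jA$ satisfies $2g\le\deg H<2g+a$, so it has no base point. As the constant field is infinite, there are nonzero $y,z\in\mL(H)$ such that $\dv(y)+H$ and $\dv(z)+H$ have disjoint supports. For $0\le k\le j$, the functions $x^ky$ and $x^kz$ lie in $\mL(G)$. By \eqref{eq:first}, the space $U$ therefore contains $y^\sigma\mL(M)+z^\sigma\mL(M)$. Moreover,
\[\deg M-\sigma\deg H=m+\sigma(m-2\deg H)\ge m\ge2g.\]
Applying \eqref{eq:pencil} with $(v,w,N)=(y^\sigma,z^\sigma,\sigma H)$, we conclude that $U$ contains $\mL(M+\sigma H)=\mL((\sigma+1)G)$.

If \eqref{eq:nec} holds, then the first assertion shows that $\bc\in C_L(D,(\sigma+1)G)^\perp$. For $\bc\ne\mathbf0$, Lemma \ref{lem:ag}(b) gives $(\sigma+1)m\le n+2g-2$.
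\end{proof}

\subsection{Quantum algebraic geometry codes}
The number $\delta_q$ in \eqref{eq:dq} satisfies
\begin{equation}\label{eq:dq2}
(q-1)\delta_q+2=\frac{q+1}{p+1}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $q$ be a power of the prime $p$, and let
\[0<\delta\le\delta_q=\frac{q-1-2p}{(p+1)(q-1)}.\]
Then
\[\alpha_q^{\rm st}(\delta)\ge1-2\delta-\frac2{q-1}.\]
This bound is attained by pure stabilizer codes whose stabilizers are additively equivalent to AG codes over $\F_{q^2}$.
\end{theorem}
\begin{proof}
We work in $F_t$ and put $m=\min\{m_t,\lfloor\delta n\rfloor+2g\}$. By \eqref{eq:ng}, \eqref{eq:mt} and \eqref{eq:dq2}, as $t\to\infty$,
\[\frac gn\to\frac1{q-1},\qquad\frac{m_t}n\to\delta_q+\frac2{q-1},\qquad\frac mn\to\delta+\frac2{q-1}.\]
The assumption $\delta_q>0$ implies $q>5$. So the last limit is at most $(q+1)/(3(q-1))<1/2$, and $2g-2<m<n/2$ for all large $t$.

Let $G$ be the divisor of degree $m$ given by Lemma \ref{lem:div}. The code $C_L(D,G)$ satisfies \eqref{eq:frob}. By Lemma \ref{lem:ag}(a), it has dimension $m-g+1<n/2$ and dual distance at least $m-2g+2$. Lemma \ref{lem:suff} now yields a pure stabilizer code with parameters
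\[\big(\big(n,\ q^{\,n-2(m-g+1)},\ m-2g+2\big)\big)_q.\]
Here $(m-2g+2)/n$ tends to $\delta$, and the rate tends to $1-2\delta-2/(q-1)$.
\end{proof}

No other choice of the divisor or of the additive equivalence extends the range in this tower.

\begin{theorem}\label{thm:sharp}
Let $q\ge16$ be a non-prime prime power and let $\delta>\delta_q$. For all sufficiently large $t$, no code $C_L(D,G)$ of $F_t$ with designed dual distance $\deg G-2g+2\ge\delta n$ is additively equivalent to a symplectic self-orthogonal code.
\end{theorem}
\begin{proof}
Put $m=\deg G$. By \eqref{eq:ng} and \eqref{eq:dq2}, for large $t$ we have
\begin{equation}\label{eq:big}
m\ge\delta n+2g-2>\frac{q+1}{p+1}\,q^t.
\end{equation}
The factor $(q+1)/(p+1)$ equals $17/3$ for $q=16$. For $q\ge25$, it is at least $(q+1)/(\sqrt q+1)\ge13/3$. In both cases $m\ge4q^t+2q^{t-1}$, so Lemma \ref{lem:span} applies with $x=x_1$ and $a=q^{t-1}$.

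If the equivalence existed, Lemmas \ref{lem:nec} and \ref{lem:span} would give $(p+1)m\le n+2g-2<(q+1)q^t$. This contradicts \eqref{eq:big}.
\end{proof}

\begin{rmk}
A code that becomes Hermitian self-orthogonal after rescaling its coordinates satisfies \eqref{eq:nec} with $\sigma=q$. By Lemma \ref{lem:span}, this is impossible in $F_t$ once $\deg G\ge4q^t+2q^{t-1}$. Thus the Hermitian construction on the same tower cannot give an asymptotic designed relative distance above $(2+2/q)/(q-1)$. For large even $q$, Theorem \ref{thm:main} reaches almost $1/3$.
\end{rmk}

\begin{cor}\label{cor:gv}
The asymptotic quantum Gilbert-Varshamov bound is exceeded in the following cases.
\begin{itemize}
\item[{\rm (a)}] For every non-prime prime power $q\ge16$, we have $\alpha_q^{\rm st}(\delta)>R_{GV}(q,\delta)$ on an open interval of values of $\delta$. If $q\ge49$, this holds for all $\delta\in[4/(q-1),\delta_q]$.
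\item[{\rm (b)}] For every integer $r\ge16$ with $r\ne24$, we have $\alpha_r^Q(\delta)>R_{GV}(r,\delta)$ on an open interval of values of $\delta$.
\end{itemize}
\end{cor}
\begin{proof}
Let $r\ge q$ and $0<\delta\le\delta_q$. Define
\begin{align*}
\Delta(q,r,\delta)&=\Big(1-2\delta-\frac2{q-1}\Big)\ln q-R_{GV}(r,\delta)\ln r\\
&=h(\delta)+\delta\ln(1-r^{-2})-\frac{2\ln q}{q-1}-(1-2\delta)\ln\frac rq .
\end{align*}
By Theorem \ref{thm:main}, \eqref{eq:embed} and continuity, it suffices to find $\delta$ with $\Delta(q,r,\delta)>0$, where $r=q$ in part (a) and $q\le r$ may be chosen freely in part (b). Since $\delta<1/3$, differentiation shows that $\Delta$ is increasing in $\delta$ and decreasing in $r$.

First let $q\ge32$ be a power of $2$ and let $q\le r<2q$. Then $9/31\le\delta_q<1/3$, and
\begin{align*}
\Delta(q,r,\delta_q)&\ge h\Big(\frac9{31}\Big)+\frac13\ln(1-32^{-2})-\frac{2\ln32}{31}-\frac{13}{31}\ln2\\
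&>0.602-0.001-0.224-0.291>0.
\end{align*}
This proves (b) for all $r\ge32$, and (a) for $q=32$. For the smaller values, direct evaluation gives the following table.
\[
\begin{array}{c|c|c|c}
q&r&\delta_q&\Delta(q,r,\delta_q)\\ \hline
16&23&11/45&0.00052\ldots\\
25&26&7/72&0.01895\ldots\\
27&31&5/26&0.1508\ldots
\end{array}
\]
As $\Delta$ is decreasing in $r$, this completes the proof of (b), and it proves (a) for $q=16,25,27$.

It remains to treat non-prime $q\ge49$. Here $p\le\sqrt q$, so \eqref{eq:dq2} gives
\[(q-1)\delta_q\ge\frac{q+1}{\sqrt q+1}-2>\sqrt q-3\ge4.\]
Take $\delta=4/(q-1)$. From $h(\delta)\ge\delta\ln(1/\delta)$ and $\ln(1-q^{-2})\ge-1/(q^2-1)$, we get
\[(q-1)\,\Delta(q,q,\delta)\ge2\ln\frac{(q-1)^2}{16q}-\frac4{q^2-1}>0,\]
because $(q-1)^2/(16q)>2$. Since $\Delta$ is increasing in $\delta$, it is positive on all of $[4/(q-1),\delta_q]$.
\end{proof}

\end{document}
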